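# The speed of extinction of a branching process in an arbitrary Lévy environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be a continuous-state branching process in a Lévy environment $K$. Under Grey's condition and an $x\log^2x$ moment, we prove that $P_z(Z_t>0)$ is comparable to $E\exp(\inf_{s\le t}K_s)$ for every non-deterministic Lévy process $K$. No moment, Spitzer or regular variation assumption is made on $K$. Apart from one lattice case, the ratio converges, and we determine when a Yaglom limit exists. In each of the four classical regimes we find the necessary and sufficient condition on the branching mechanism for the classical rate.

## 1. Introduction

Let $K$ be a non-deterministic real Lévy process with Gaussian coefficient $\sigma$ and Lévy measure $\pi$. Let
$$\psi(\lambda)=d\lambda^2+\int_0^\infty(e^{-\lambda r}-1+\lambda r)\,\mu(dr),\qquad d\ge0,\quad\int(r\wedge r^2)\,\mu(dr)<\infty,$$
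and put $\Phi(\lambda)=\psi(\lambda)/\lambda$. Any linear term of the branching mechanism is included in $K$.

The branching process $Z$ with mechanism $\psi$ in the environment $K$ was constructed by Palau and Pardo [PP] and by He, Li and Xu [HLX]. It is a strong Markov process absorbed at $0$, and a jump $w$ of $K$ multiplies it by $e^w$. It satisfies $E_z[Z_t\mid K]=ze^{K_t}$ and $E_z[e^{-\lambda Z_t}\mid K]=e^{-zu_t(\lambda)}$, where
$$u_t(\lambda)=v(0),\qquad v'(s)=v(s)\,\Phi\big(v(s)e^{-K_s}\big),\qquad v(t)=\lambda e^{K_t}.\tag{1}$$
With $u_t=u_t(\infty)$, the survival probability is
$$q_z(t):=P_z(Z_t>0)=E[1-e^{-zu_t}].$$
Extinction is possible if and only if Grey's condition $\int^\infty d\lambda/\psi(\lambda)<\infty$ holds [HLX, Theorem 4.1]. **We assume Grey's condition throughout.** For $k=1,2$ we consider
$$(L_k)\qquad\int_1^\infty r\log^kr\;\mu(dr)<\infty.$$

### Previous results

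For stable mechanisms $\psi(\lambda)=c\lambda^{1+\beta}$, equation (1) is explicitly solvable. The decay of $q_z(t)$ is then known under exponential moments of $K$ [BH, BPS1, PPS, LX], under Spitzer's condition [PS], and for regularly varying tails [X].

For other mechanisms, the best results I know are the following.

* Bansaye, Pardo and Smadi [BPS2] treat oscillating $K$ under Spitzer's condition with index in $(0,1)$, condition $(L_2)$, and a bound $\psi(\lambda)\ge C\lambda^{1+\beta}$. They point out the difficulty of removing this bound.
* Cardona-Tobón and Pardo [CP1] treat the strongly and intermediately subcritical regimes under $(L_1)$ and an extra integrability condition linking $\psi$ and $K$. In the intermediate regime they also need the power bound.
* In [CP2] they treat the weakly subcritical regime for regularly varying $\psi$ satisfying the power bound.

For stable $\psi$ and Brownian $K$, Li, Zheng and Zhou [LZZ] recently obtained the Yaglom limit and showed that it does not depend on $z$. In the weakly subcritical regime, this independence is the continuous analogue of a question of Bansaye [B].

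### New results

Put
$$I_t=\inf_{s\le t}K_s,\qquad a(t)=Ee^{I_t},\qquad\kappa(s)=\log Ee^{sK_1}\in(-\infty,\infty].$$
The function $\kappa$ is lower semicontinuous, and strictly convex where finite. So it has a unique minimiser $\theta$ on $[0,1]$. Write $\kappa_*=\kappa(\theta)$, and let $\tilde P$ be the Esscher transform with density $e^{\theta K_t-\kappa_*t}$.

Call $K$ *lattice* if $\sigma=0$ and $\pi$ is carried by $r\mathbb Z$ for some $r>0$. Consider the condition
$$(N)\qquad\theta\in\{0,1\},\ \text{ or $K$ is not lattice.}$$

**Theorem 1.** *Assume $(L_2)$. Let $K$ be any non-deterministic Lévy process, and let $z>0$.*

*(a) The ratio $q_z(t)/a(t)$ is bounded away from $0$ and $\infty$ on $t\ge0$.*

*(b) Under $(N)$, it converges as $t\to\infty$. If moreover $0<\theta<1$, then $a(t)\sim C\,P(K_t>0)/t$ with $C\in(0,\infty)$.*

*(c) Assume $(N)$. If $\theta>0$, then $P_z(Z_t\in\cdot\mid Z_t>0)$ converges weakly to a probability on $(0,\infty)$. If $\theta=0$, then $Z_t\to\infty$ in conditional probability.*

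In particular, (b) covers every oscillating environment and every environment without positive exponential moments, since these have $\theta=0$.

**Theorem 2.** *In each regime below, $q_z(t)/a(t)$ has a finite limit. The limit is positive if and only if the condition in the last column holds.*

| Regime | Assumptions | $a(t)\sim\text{const}\times$ | Condition |
|---|---|---|---|
| critical | $EK_1=0$, $EK_1^2<\infty$ | $t^{-1/2}$ | $(L_1)$ |
| weakly subcritical | $0<\theta<1$, non-lattice, $\tilde EK_1=0$, $\tilde EK_1^2<\infty$ | $t^{-3/2}e^{\kappa_*t}$ | $(L_2)$ |
| intermediately subcritical | $\theta=1$, $\tilde EK_1=0$, $\tilde EK_1^2<\infty$ | $t^{-1/2}e^{\kappa_*t}$ | $(L_2)$ |
| strongly subcritical | $\theta=1$, $\tilde EK_1<0$ | $e^{\kappa_*t}$ | $(L_1)$ |

*In the three subcritical regimes, under the listed condition, the Yaglom limit exists and does not depend on $z$.*

So $(L_2)$ cannot be weakened in Theorem 1, even for Brownian motion with drift. The limiting constants are not computed explicitly here.

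As in [AGKV], survival is governed by the path of $K$ near its minimum. The main new tool is Proposition 4: under the weight $e^{I_t}$, every non-deterministic Lévy process spends expected time $O(x^2)$ within $x$ of its minimum, uniformly in $t$.

## 2. Preliminaries

Constants $c,C>0$ may change from line to line. We write $I'$ for the infimum process of an independent copy of $K$, and
$$S_t=\sup_{s\le t}K_s,\qquad g(w)=1\wedge e^w,\qquad\gamma(t)=Eg(K_t),\qquad a_z(t)=E[1\wedge ze^{I_t}].$$
Both $a$ and $\gamma$ are supermultiplicative, and $a_z\le(1\vee z)a$.

Put $\tilde g(w)=e^{-\theta w}g(w)\le1$ and $\tilde\gamma(t)=\tilde E\tilde g(K_t)=e^{-\kappa_*t}\gamma(t)$. Then
$$\tilde\gamma(t)=e^{-o(t)}.\tag{2}$$
Indeed, Cramér's lower bound needs no moment assumption and gives $\liminf t^{-1}\log\gamma(t)\ge\sup_x(x\wedge0-\kappa^\star(x))$, where $\kappa^\star$ is the Legendre transform. By Fenchel duality this supremum is $\kappa_*$.

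The function $\Phi$ is increasing and concave, with $\Phi(0+)=0$. Hence the log-distance between two solutions of (1) does not increase when time runs backwards. Put $b(x)=\Phi(e^{-x})$. Since $b(x)\asymp de^{-x}+\int r(1\wedge re^{-x})\mu(dr)$,
$$(L_k)\iff\int_0^\infty x^{k-1}b(x)\,dx<\infty\iff\int_0^\infty x^k|b'(x)|\,dx<\infty.$$

For a given horizon $t$, let $dP_t^*=e^{I_t}dP/a(t)$ and $h_s=K_s-I_t$. Define
$$\Theta_t(x)=\int_0^t1_{\{h_s\le x\}}ds,\qquad B_t=\int_0^tb(h_s)\,ds=\int_0^\infty\Theta_t(x)|b'(x)|\,dx.$$

We use three facts that hold for all Lévy processes.

**Wiener–Hopf factorisation** [S, §45]. We have $(S_t,S_t-K_t)\overset d=(K_t-I_t,-I_t)$. At an independent exponential time $T$ of rate $p$, the two coordinates are independent, and for $\alpha,\beta\ge0$,
$$Ee^{\alpha I_T-\beta(K_T-I_T)}=\exp\int_0^\infty e^{-pl}\big(Ee^{-\alpha K_l^--\beta K_l^+}-1\big)\frac{dl}l.\tag{3}$$

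**Stick-breaking** [PU, GM]. We have $(S_l,K_l)\overset d=(\sum\xi_i^+,\sum\xi_i)$. Here $P_1>P_2>\cdots$ is Poisson–Dirichlet with parameter 1, and given this sequence the $\xi_i$ are independent with the laws of $K_{lP_i}$. The density of $(P_1,\dots,P_4)$ is $\varrho\big((1-\sum p_i)/p_4\big)/(p_1p_2p_3p_4)$, where $\varrho(v)\le1/\Gamma(v+1)$ is Dickman's function [ABT].

**Dassios' identity** [D]. Let $Q_t=\inf\{y:\mathrm{Leb}\{s\le t:K_s\le y\}>1\}$, so that $Q_t=\infty$ for $t\le1$. For $t>1$, we have $Q_t\overset d=S_1+I'_{t-1}$.

**Lemma 1.** *Define $\varphi$ by $\int_\varphi^\infty d\lambda/\psi(\lambda)=1$. Take $r>0$ with $p_r:=P(I_1\ge-r)>0$. For $t,y\ge0$:*

*(i) $e^{I_t-B_t}\le u_t\le\varphi e^{Q_t}$;*

*(ii) $P(Q_t\ge-y)\le p_r^{-2}P(I_t\ge-y-r)$;*

*(iii) $q_z(t)\le p_r^{-2}a_{z'}(t)$, where $z'=e^r(1\vee\varphi z)$.*

*Proof.* (i) The solution with $v(t)=e^{I_t}$ satisfies $(\log v)'\le b(h_s)$, which gives the lower bound. For $y>Q_t$ and any solution $v$, the function $w=ve^{-y}$ satisfies $w'\ge\psi(w)1_{\{K_s\le y\}}$. Hence $w(0)\le\varphi$.

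(ii) For $t\le1$ the right side is at least 1. The strong Markov property gives $P(K_1\ge w-r)\ge p_rP(S_1\ge w)$ for every $w$. By Harris' inequality for increasing functions of independent increments,
$$P(K_1\ge w-r,\ I_1\ge-r)\ge p_r^2\,P(S_1\ge w).$$
Take $w=-y-I'_{t-1}$ and apply Dassios' identity.

(iii) Use (i) and integrate (ii). ∎

## 3. Time spent near the minimum

In the next two lemmas, $G:\mathbb R\to[0,1]$ is any Borel function and $x\ge1$. The constants depend only on the law of $K$.

**Lemma 2.** *For $0<l<m$,*
$$\tilde E[G(K_m);|K_l|\le x]\le\frac{Cx}{\sqrt{l\wedge(m-l)}}\,\tilde EG(K_m)+Ce^{-cm}.$$

*Proof.* If $\sigma>0$, condition on $K_m$ and the non-Gaussian part of $K$. Then $K_l$ is Gaussian with variance $\sigma^2l(m-l)/m$, and the bound follows.

Otherwise, choose $\eta>0$ so that jumps of modulus greater than $\eta$ have rate $\rho>0$. Condition on the unordered sizes $y_1,\dots,y_N$ of these jumps in $[0,m]$, and on the rest of $K$. This determines $K_m$. Moreover $K_l$ is a constant plus $\sum y_j\epsilon_j$, with independent Bernoulli$(l/m)$ variables $\epsilon_j$.

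By the Kolmogorov–Rogozin inequality, such a sum gives any interval of length $\eta$ mass at most $C\,(N(l\wedge(m-l))/m)^{-1/2}$. Finally, $\tilde P(N<\rho m/2)\le e^{-cm}$. ∎

Put $R_l=S_l\vee(S_l-K_l)$.

**Lemma 3.** *For $0<l\le m$,*
$$\tilde E[G(K_m);R_l\le x]\le C\,\omega_x(l,m)\,\tilde EG(K_m)+Ce^{-cm},$$
*where*
$$\omega_x(l,m)=\frac{x^2}l\Big(1\wedge\frac x{\sqrt{l\wedge(m-l)}}\Big).$$

*Proof.* We first show that, for $\varepsilon>0$,
$$E\Big[P_1^{-1/2}\prod_{i=2}^4\big(1\wedge\sqrt{\varepsilon/P_i}\big)\Big]\le C\varepsilon.\tag{4}$$
In the density of $(P_1,\dots,P_4)$, replace the variable $p_1$ by $v=(1-\sum p_i)/p_4$. Since $p_1\ge1/(4+v)$, we get $\int p_1^{-3/2}\varrho(v)\,dp_1\le Cp_4$. What remains is at most
$$C\int_{p_2>p_3>p_4>0}p_4\prod_{i=2}^4\big(1\wedge\sqrt{\varepsilon/p_i}\big)\frac{dp_i}{p_i}.$$
This integral converges, and by scaling it is proportional to $\varepsilon$.

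In the stick-breaking representation on $[0,l]$, the event $R_l\le x$ forces $|K_l|\le x$ and $|\xi_i|\le x$ for all $i$.

Suppose $l\le m/2$. Given the sticks, $K_m$ is $\xi_1+\dots+\xi_4$ plus an independent increment of duration at least $m/2$. Merge $\xi_1,\dots,\xi_4$ into this increment one at a time, applying Lemma 2 conditionally on those not yet merged. Each step removes the constraint $|\xi_i|\le x$. It yields a factor $C(1\wedge x/\sqrt{lP_i})$ and an error $Ce^{-cm}$. By (4), the product of the factors has mean at most $C(x^2/l)(1\wedge x/\sqrt l)$.

Suppose $l>m/2$. Merge $\xi_2,\xi_3,\xi_4$ into the rest of $[0,l]$, whose duration is at least $\max(l/4,lP_1)$. Use the test function $w\mapsto1_{\{|w|\le x\}}\tilde EG(w+K_{m-l})$. This gives the bound
$$C(x^2/l)\,\tilde E[G(K_m);|K_l|\le x]+Ce^{-cm}.$$
Apply Lemma 2 once more. ∎

**Proposition 4.** *Let $F:(-\infty,0]\to(0,\infty)$ satisfy $e^wF(y)\le F(y+w)\le e^{\theta w}F(y)$ for $y,w\le0$. Then*
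$$E[F(I_t)\Theta_t(x)]\le Cx^2\,EF(I_t)\qquad(t\ge0,\ x\ge1),$$
*where $C$ depends only on the law of $K$.*

*Proof.* We first prove that, for bounded Borel $F$ and $\chi$,
$$\int_0^tE[F(I_t)\chi(h_s)]\,ds=\int_0^tE\big[F(K_l\wedge0+I'_{t-l})\,\chi(R_l)\big]\,dl.\tag{5}$$
It suffices to treat continuous $F,\chi$, for which both sides are continuous in $t$.

Let $T,T'$ be independent exponential times of the same rate. Put $A=K_T-I_T$ and $A'=K_T-\inf_{[T,T+T']}K$. Then
$$I_{T+T'}=I_T+(A-A')\wedge0,\qquad K_T-I_{T+T'}=A\vee A'.$$
The variables $I_T,A,A'$ are independent, and $(A-A',A\vee A')\overset d=(K_T,R_T)$. So the two sides of (5) have the same Laplace transform, which proves (5). Taking $\chi=1$ gives
$$t\,EF(I_t)=\int_0^tEF(K_m\wedge0+I'_{t-m})\,dm,\qquad\text{and in particular}\quad t\,a(t)=(\gamma*a)(t).\tag{6}$$

Now let $F$ be as in the statement and $\chi=1_{[0,x]}$. Multiply (5) by $t=l+(t-l)$, and apply (6) to the term containing $t-l$. Since $F$ is nondecreasing and $w\wedge0+w'\wedge0\le(w+w')\wedge0$, we obtain
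$$t\,E[F(I_t)\Theta_t(x)]\le\int_0^t\Big(m\,e(m,m)+\int_0^me(l,m)\,dl\Big)dm,\tag{7}$$
where $e(l,m)=E[F(K_m\wedge0+I'_{t-m});R_l\le x]$.

Given $I'_{t-m}=y$, apply Lemma 3 to $G(w)=e^{-\theta w}F(y+w\wedge0)/F(y)$. We have $\tilde g\le G\le1$ and $\omega_x(l,m)\ge(1+m)^{-2}$. So by (2), the exponential error is absorbed in the main term, and
$$e(l,m)\le C\,(1\wedge\omega_x(l,m))\,EF(K_m\wedge0+I'_{t-m}).$$
Also $m\,\omega_x(m,m)+\int_0^m(1\wedge\omega_x(l,m))\,dl\le Cx^2$. Insert these bounds in (7) and use (6). ∎

**Proof of Theorem 1(a).** The upper bound is Lemma 1(iii). Proposition 4 with $F(y)=e^y$, together with $(L_2)$, gives $\sup_tE_t^*B_t<\infty$. By Lemma 1(i), concavity and Jensen's inequality,
$$q_z(t)\ge(1-e^{-z})\,a(t)\,e^{-E_t^*B_t}.\qquad∎$$

## 4. Ratio limits

**From now on we assume $(N)$.** The next lemma uses the method of Kingman and Orey [KO] and Stone [St].

**Lemma 5.** *(i) For every $\delta>0$, both $\tilde E\tilde g(w+K_t)$ and $\tilde P(|K_t-w|\le1)$ are at most $C_\delta e^{\delta|w|}\tilde\gamma(t)$.*

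*(ii) For every $s$, $\gamma(t+s)/\gamma(t)\to e^{\kappa_*s}$.*

*(iii) The laws $g(w)P(K_t\in dw)/\gamma(t)$ converge weakly on $[-\infty,\infty]$. The limit is $\delta_{+\infty}$ if $\theta=0$ and $\delta_{-\infty}$ if $\theta=1$. Otherwise it has density proportional to $\tilde g$.*

*Proof.* Call a family of densities $D_t$ *flat* if $\tilde E[|D_t-1|;|D_t-1|>\varepsilon]$ decays exponentially for each $\varepsilon>0$. Let $G:\mathbb R\to(0,1]$ have Lipschitz logarithm, and put $G_t(w)=\tilde EG(w+K_t)$. Let $\Gamma$ be the set of $y$ such that, for each $\varepsilon>0$, there are $c,C$ with
$$|G_t(w+y)-G_t(w)|\le\varepsilon G_t(w)+Ce^{-ct}\quad\text{for all }w,t.\tag{8}$$
This set is a closed subgroup of $\mathbb R$.

If $\sigma>0$, the Cameron–Martin density for adding the drift $y/t$ is flat, so $\Gamma=\mathbb R$. Next, let $y\ne0$ lie in the support of $\pi$. Let $N_t$ count the jumps in a small neighbourhood of $y$, and let $\rho$ be their rate. Adding one such jump has the flat density $N_t/(\rho t)$. Shrinking the neighbourhood shows that $y\in\Gamma$.

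Thus $\Gamma=\mathbb R$ if $K$ is not lattice. Since $\Gamma\ne\{0\}$ always, we also have $\Gamma=\mathbb R$ if $G$ is monotone. By $(N)$, one of these cases applies to $G=\tilde g$. Iterating (8) and using (2) gives (i), and also
$$\tilde E\tilde g(w+K_t)\sim\tilde\gamma(t)\quad\text{for each }w.\tag{9}$$

For (ii), let $N_t$ now count the jumps of modulus greater than 1, with rate $\rho$, and let $K^\circ$ be the rest of $K$. Running these jumps for time $t+s$ instead of $t$ has the flat density $e^{-\rho s}(1+s/t)^{N_t}$. Hence $\tilde\gamma(t+s)\sim\tilde EG_t(K_s^\circ)$ with $G=\tilde g$. Now use (9) and the integrable bound $G_t(K_s^\circ)\le e^{|K_s^\circ|}G_t(0)$.

For (iii) with $\theta=0$, note that $g(w)-g(w-x-1)\ge\frac12g(w)1_{\{w\le x\}}$ for $x\ge0$, and use (9). The case $\theta=1$ is symmetric, because then $\tilde g(w)=g(-w)$.

Let $0<\theta<1$. By (i), the measures $\tilde P(K_t\in\cdot)/\tilde\gamma(t)$ are vaguely relatively compact, and integrals of continuous, exponentially decaying functions pass to the limit. Apply (8) to multiples of $e^{-|w|}+f(w)$, with $f\ge0$ Lipschitz and compactly supported. It follows that every limit point is translation invariant. It also integrates $\tilde g$ to 1, which determines it. ∎

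For $\delta>0$ put $\nu_\delta(l)=l^{-1}Ee^{\theta K_l-\delta|K_l|}$.

**Lemma 6.** *Let $\nu(l)$ be either $\nu_\delta(l)$ or $Ee^{\theta K_l-\delta R_l}$. For $1\le M\le t/2$,*
$$\int_M^{t-M}\nu(l)\,a(t-l)\,dl\le CM^{-1/2}a(t).$$

*Proof.* For integers $x\ge1$, let $G^x(w)=\sup_{|v|\le x}\tilde g(w+v)$. By Lemma 5(i), $\tilde EG^x(K_m)\le Ce^{\delta x/2}\tilde\gamma(m)$. For the second kernel and $1\le l<m$,
$$e^{-\kappa_*m}\nu(l)\gamma(m-l)=\tilde E[e^{-\delta R_l}\tilde g(K_m-K_l)]\le\sum_{x\ge1}e^{-\delta(x-1)}\tilde E[G^x(K_m);R_l\le x].$$
Lemma 3 and (2) give
$$\nu(l)\gamma(m-l)\le\frac{C\gamma(m)}{l\sqrt{l\wedge(m-l)}}.$$
The same bound holds for $\nu_\delta$, using Lemma 2 instead.

By (6), $(t-l)a(t-l)=\int_l^t\gamma(m-l)a(t-m)\,dm$. So the integral in the statement is at most
$$\frac Ct\int_0^t\gamma(m)a(t-m)\int_M^{t-M}\Big(\frac1l+\frac1{t-l}\Big)\Big(\frac1{\sqrt l}+\frac1{\sqrt{|m-l|}}\Big)dl\,dm.$$
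Uniformly in $w\in\mathbb R$, we have $\int_M^\infty l^{-1}|l-w|^{-1/2}dl\le CM^{-1/2}$. Apply this bound and then (6). ∎

**Proposition 7.** *(i) For every $s$, $a(t+s)/a(t)\to e^{\kappa_*s}$.*

*(ii) Under $P_t^*$, the pair $(h_0,h_t)$ converges in law on $[0,\infty]^2$ to a pair $(X,X')$. Almost surely, $X'<\infty$ if $\theta>0$; $X<\infty$ if $\theta<1$; and $X=\infty$ if $\theta=1$.*

*(iii) Let $0<\theta<1$. Then $a(t)\sim C\gamma(t)/t$. Moreover, if $\mathbf e$ is an independent standard exponential variable, then $X+\mathbf e$ and $X'+\mathbf e$ are independent.*

*Proof.* In $t\,a(t)=\int_0^t\gamma(l)a(t-l)\,dl$, any bounded range of $l$ contributes only $O(a(t))$. So (i) follows from Lemma 5(ii). The range $l\in[t-1,t]$ and Lemma 5 also give
$$\nu_\delta(t)\le C\gamma(t)/t\le Ca(t)\qquad(t\ge1).\tag{10}$$

Write $\hat f=\int_0^\infty e^{-\kappa_*s}f(s)\,ds$. If $0<\theta<1$, then $\gamma(l)\le l\nu_\delta(l)$ for small $\delta$. Lemma 6 gives
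$$t\,a(t)=\int_0^M\gamma(t-s)a(s)\,ds+O(M^{-1/2})\,t\,a(t)+O_M(a(t)).$$
Hence $\hat a<\infty$ and $t\,a(t)/\gamma(t)\to\hat a$.

For (ii) we use a convolution argument in the spirit of [CNW]. Fix $\alpha,\beta\ge0$ and put
$$\chi(w)=e^{-\alpha w^--\beta w^+},\qquad\gamma^\chi(l)=E[(g\chi)(K_l)],\qquad a^\chi(t)=a(t)\,E_t^*e^{-\alpha h_0-\beta h_t}.$$
Let $\nu(l)=(\gamma(l)-\gamma^\chi(l))/l$, which is $O(l^{-1/2})$ near $0$. By (3) and uniqueness of Laplace transforms,
$$t\,a^\chi(t)=(\gamma^\chi*a^\chi)(t),\qquad a^\chi=\sum_{n\ge0}\frac{(-1)^n}{n!}\,\nu^{*n}*a.\tag{11}$$

Suppose that $\theta=0$ and $\beta>0$, or that $\theta=1$ and $\alpha>0$. Then $\gamma^\chi=o(\gamma)$ by Lemma 5(iii). The first identity in (11) gives $a^\chi=o(a)$.

In all other cases, $\nu\le\nu_\delta$ for some $\delta>0$. Also $\nu(t)/a(t)$ converges, by Lemma 5(iii) combined with (10) or with $t\,a(t)/\gamma(t)\to\hat a$.

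Consider the Banach space with norm $\sup_t|f(t)|/a(t)$. Split the convolution $\nu*f$ at $M$ and $t-M$. Lemma 6 controls the middle part, and dominated convergence applies to the two ends. So $f\mapsto\nu*f$ is a bounded operator, and it preserves the closed subspace on which $\ell(f):=\lim f/a$ exists. By (11), $\ell(a^\chi)$ exists. All moments of $(e^{-h_0},e^{-h_t})$ therefore converge, which proves convergence in law.

If $\theta>0$ and $\alpha=0$, then $\nu\le C\beta\nu_{\theta/2}$, and $\int_0^1\nu\to0$ as $\beta\to0$. So the operator norm tends to $0$, which shows that $X'<\infty$. In the same way, $X<\infty$ if $\theta<1$.

Finally let $0<\theta<1$. The splitting gives $\ell(\nu*f)=\hat\nu\,\ell(f)+\ell(\nu)\hat f$. Summing the series (11),
$$Ee^{-\alpha X-\beta X'}=e^{-\hat\nu}\big(1-\ell(\nu)\hat a\big)=e^{-\hat\nu}\,\frac{\int\tilde g\chi}{\int\tilde g}=e^{-\hat\nu}\,\frac{\theta(1-\theta)(1+\alpha+\beta)}{(1-\theta+\alpha)(\theta+\beta)}.$$
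Here $\hat\nu$ is a function of $\alpha$ plus a function of $\beta$. Adding $\mathbf e$ to both coordinates divides the transform by $1+\alpha+\beta$, which leaves a product. ∎

Part (iii) and Lemma 5(iii) prove the last assertion of Theorem 1(b). Since $a_z(t)/a(t)=E_t^*[z\wedge e^{h_0}]$, part (ii) shows that $H(z):=\lim_ta_z(t)/a(t)$ exists.

## 5. The case $\theta=0$

In this section $a(t-s)\sim a(t)$ for every $s$.

**Lemma 8.** *For every $L\ge1$, $\sup_ta_{Lz}(t)/a_z(t)\to1$ as $z\to\infty$.*

*Proof.* Put $f_t(y)=Eg(y+I_t)$. This is nondecreasing in $y$, with 1-Lipschitz logarithm, and nonincreasing in $t$. For $y,w\ge0$, the strong Markov property gives
$$f_t(y)\ge f_t(y+w)\,P(K\text{ exceeds }w\text{ before going below }-y).$$
If $S_\infty=\infty$ almost surely, this proves the lemma.

Otherwise $K\to-\infty$. For each $\delta\in(0,1)$ there is $w>0$ with $P(S_\infty>w)>e^{-\delta w}$. If there were none, we would have $\kappa(\delta/2)\le0$, contradicting $\theta=0$. Iterating the last display gives
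$$f_t(y+v)\le C_\delta e^{\delta v}f_t(y)\qquad(t,y,v\ge0).\tag{12}$$
Also $\rho:=\pi([1,n])>0$ for some $n$. Otherwise $\kappa$ would be finite on $[0,1]$ with $\kappa'(0+)<0$.

For $t\ge s$, put $G(w)=f_{t-s}((y+w)^+)$. The Markov property and Harris' inequality give
$$f_t(y+1)\le EG(K_s+1),\qquad f_t(y)\ge P(I_s\ge-y)\,EG(K_s).$$
Let $N$ count the jumps in $[1,n]$ up to time $s$. Adding one such jump shows that $EG(K_s+1)\le E[G(K_s)N/(\rho s)]$. By (12), and because these jumps are independent of the rest of $K$, this is at most
$$EG(K_s)\,\Big(1+\varepsilon+C_\delta E\Big[\frac N{\rho s}e^{\delta nN};\ N>(1+\varepsilon)\rho s\Big]\Big).$$
Given $\varepsilon$, choose $\delta$ small and then $s$ large, so that the bracket is at most $1+2\varepsilon$. For $t<s$ we have $f_t(y)\ge P(I_s\ge-y)$. Letting $y\to\infty$ proves the case $L=e$, which suffices. ∎

**Proof of Theorem 1(b) and (c) when $\theta=0$.**

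*Step 1: large populations.* We claim that
$$\sup_t|q_z(t)/a_z(t)-1|\to0\qquad(z\to\infty).\tag{13}$$
The upper bound follows from Lemma 1(iii) with $r$ large, and Lemma 8.

For the lower bound, take $F(y)=1\wedge(ze^y/L)$. By Lemma 1(i) and concavity,
$$q_z(t)\ge E\big[F(I_t)\big(1-\exp(-Le^{-B_t})\big)\big].$$
Proposition 4 gives $E[F(I_t)B_t]\le C\,EF(I_t)$, uniformly in $z,L,t$. So $q_z\ge(1-\varepsilon)a_{z/L}$ for large $L$. Lemma 8 completes the proof of (13).

*Step 2: large jumps of the environment.* Put $J_y(t)=\int_{(y,\infty)}a_{e^w}(t)\,\pi(dw)$. We claim that $\limsup_tJ_y(t)/a(t)$ and $\liminf_tJ_y(t)/a(t)$ have a common finite limit $j$ as $y\to\infty$.

Let $\zeta_s=e^{K_s-I_s}$ and $\tau=1\wedge\inf\{s:\zeta_s>e\}$. For $t\ge1$,
$$a(t)=E[e^{I_\tau}a_{\zeta_\tau}(t-\tau)].$$
Divide by $a(t)$. The contribution of $\{\Delta K_\tau\le y\}$ converges by dominated convergence. Hence so does the contribution of the complement.

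For $y>1$, the compensation formula shows that the latter contribution, before division, is
$$E\int_0^\tau e^{I_s}\int_{(y,\infty)}a_{\zeta_se^w}(t-s)\,\pi(dw)\,ds.$$
Put $c_0=E\int_0^\tau e^{I_s}ds>0$. By Lemma 8, this expression lies between $c_0J_y(t)$ and $(1+\varepsilon_y)c_0J_y(t-1)$, where $\varepsilon_y\to0$. Since $J_y$ decreases in $y$, the claim follows.

*Step 3: stopping the population.* Fix $A>z$ and $M>0$. Now let $\tau=M\wedge\inf\{s:Z_s>A\}$. We show that
$$D(t):=E_z[a_{Z_\tau}(t-\tau)]/a(t)$$
converges.

Let $E_y=\{\Delta K_\tau>y,\ Z_\tau>A\}$. Off this event, $Z_\tau$ is at most $Ae^y+1$ plus the sum of the branching jumps larger than 1 up to time $\tau$. That sum has mean at most $MA\int_1^\infty r\mu(dr)$. So the contribution of $E_y^c$ converges by dominated convergence.

The contribution of $E_y$ is
$$\frac1{a(t)}E_z\int_0^\tau\int_{(y,\infty)}1_{\{Z_se^w>A\}}\,a_{Z_se^w}(t-s)\,\pi(dw)\,ds.$$
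Fix $L>1$. By Lemma 8, the inner integral is $(1+o(1))J_y(t-s)$ as $y\to\infty$, uniformly in $t$ and in $Z_s\in[1/L,A]$. For $Z_s<1/L$ it is at most $J_y(t-s)1_{\{Z_s>0\}}$.

As $L$ is arbitrary, the upper and lower limits in $t$ of this contribution both tend to $jE_z\int_0^\tau1_{\{Z_s>0\}}ds$ as $y\to\infty$. So $D(t)$ converges.

*Step 4: conclusion.* We have $q_z(t)=E_zq_{Z_\tau}(t-\tau)$. Given $\varepsilon$, choose $A$ by (13). Then, for large $t$,
$$|q_z(t)/a(t)-D(t)|\le\varepsilon\,q_z(t)/a(t)+C_AP_z(0<Z_M\le A).$$
Moreover $q_A(2)<1$, and
$$(1-q_A(2))\,P_z(0<Z_M\le A)\le q_z(M)-q_z(M+2).\tag{14}$$
The right side tends to $0$ as $M\to\infty$. The ratio $q_z/a$ is bounded by part (a), so it converges. Then $q_z(t+2)\sim q_z(t)$, and (14) with $M=t$ proves (c). ∎

## 6. The case $\theta>0$

**Lemma 9.** *Let $\theta>0$.*

*(i) The variables $Y_t=g(Q_t)e^{-I_t}$, under $P_t^*$, are uniformly integrable.*

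*(ii) For each $x$, $\lim_{M\to\infty}\limsup_{t\to\infty}P_t^*(\inf_{[M,t-M]}h\le x)=0$.*

*Proof.* Let $\bar a(l)=Ee^{2I_l}\le a(l)$. By duality, $\bar a(l)\le Ee^{\theta K_l-\theta R_l}$. So Lemma 6 applies to $\bar a$, and $a*\bar a\le Ca$. Both $a$ and $\bar a$ change by bounded factors over bounded time intervals, so we may replace sums by integrals. By Lemma 1(ii), $P(Q_l\ge-x)\le C_x\bar a(l)$.

(i) For $x>0$,
$$a(t)\,E_t^*[Y_t;Y_t>e^{x+1}]\le2\int_{-\infty}^0e^y\,P(Q_t>y,\ I_t<y-x)\,dy.$$
On the last event, let $\tau\in[k,k+1)$ be the first passage time below $y-x$, and put $k'=(k-2)^+$. The process spends time at most 1 in $(-\infty,y]$, so three things happen:

* $Q_{k'}>y$;
* $K$ drops by at least $x$ within $[k',\tau]$;
* after $\tau$, the process spends time at most 1 at or below $K_\tau$.

Let $\varepsilon(x)$ be the probability of a drop of at least $x$ within $[0,3]$. It tends to $0$ as $x\to\infty$. The Markov property at $\tau$ and at $k'$ bounds the integral by
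$$C\varepsilon(x)\sum_{k\le t}a(k')\,\bar a\big((t-k-1)^+\big)\le C\varepsilon(x)\,a(t).$$

(ii) If $\inf_{[k,k+1]}h\le x$, then $\inf_{[k+1,t]}K\ge\inf_{[k,k+1]}K-x$. The latter event is independent of $I_k$. Its probability is $P(S_1+I'_{t-k-1}\ge-x)\le C_x\bar a(t-k)$. So its $P_t^*$-probability is at most $C_xa(k)\bar a(t-k)/a(t)$. Sum over $k$ and use Lemma 6. ∎

**Lemma 10.** *For fixed times $s_i,s'_j\ge0$, finite in number, the vector $(h_{s_i},h_{t-s'_j})_{i,j}$ converges in law under $P_t^*$, with coordinates in $[0,\infty]$.*

*Proof.* By Stone–Weierstrass, it suffices to test against products of functions in $C_c[0,\infty)$ of some of the coordinates. Let these functions be supported in $[0,x]$. Let $s$ and $s'$ be the largest $s_i$ and $s'_j$ involved, or $0$ if there is none.

Condition on the increments of $K$ on $[0,s]$ and $[t-s',t]$. Put $n=\inf_{[s,t-s']}K$, $U=K_s-n$ and $U'=K_{t-s'}-n$. Then
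$$I_t-n=\min\Big(0,\ U+I_s-K_s,\ U'+\inf_{[t-s',t]}K-K_{t-s'}\Big).$$
So $I_t-n$ and all the coordinates involved are continuous functions of $(U,U')\in[0,\infty]^2$.

Write $e^{I_t}=e^{-U}e^{K_s+I_t-n}$. The second factor is at most $e^x$ on the support of the test function, because $K_s\le h_s$ and $K_0=0$. Under the weight $e^{-U}/a(t-s-s')$, the pair $(U,U')$ converges in law by Proposition 7(ii). Conclude by Proposition 7(i) and bounded convergence. ∎

**Proposition 11.** *Let $\theta>0$.*

*(i) Suppose that for some $k\in\{1,2\}$, $(L_k)$ holds and $\sup_tE_t^*\Theta_t(x)=O(x^k)$. Then*
$$c(z,\lambda)=\lim_{t\to\infty}E[1-e^{-zu_t(\lambda)}]/a(t)$$
*exists for $0<\lambda\le\infty$, and $0<c(z,\infty)<\infty$. The Yaglom limit exists on $(0,\infty)$. If $\theta=1$, it does not depend on $z$.*

*(ii) If instead $B_t\to\infty$ in $P_t^*$-probability, then $q_z(t)=o(a(t))$.*

*Proof.* Put $W_t(\lambda)=e^{-I_t}u_t(\lambda)$. Put $\Psi(h,w)=e^h(1-\exp(-zwe^{-h}))$, extended continuously by $\Psi(\infty,w)=zw$. The ratio in (i) equals $E_t^*\Psi(h_0,W_t(\lambda))$. The integrand is at most $CY_t$ by Lemma 1(i), so it is uniformly integrable.

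By backward contraction, $W_t(\infty)/W_t(\lambda)$ is at most $u_2(\infty)/u_2(\lambda)$, computed in the environment on $[t-2,t]$. The $P_t^*$-law of that environment has density at most $1/a(2)$ with respect to its $P$-law. Hence
$$W_t(\infty)/W_t(\lambda)\to1\ \text{ in $P_t^*$-probability as }\lambda\to\infty,\ \text{uniformly in }t\ge2.\tag{15}$$

For finite $\lambda$, we have $W_t(\lambda)=e^{y(0)}$, where
$$y'(s)=\Phi(e^{y(s)-h_s}),\qquad y(t)=\log\lambda+h_t.$$
The terminal value is tight by Proposition 7.

(ii) If $W_t(\lambda)\ge w$ with $w\in(0,1)$, concavity of $\Phi$ gives $y(t)-\log w\ge wB_t$. So $W_t(\lambda)\to0$ in probability. Now use (15) and uniform integrability.

(i) We approximate $y(0)$ in probability, uniformly for large $t$, in three steps.

First, fix a large $\Lambda\ge1$. Replace the terminal value by $y(t)\wedge\log\Lambda$ and the vector field by $\Phi((e^y\wedge\Lambda)e^{-h_s})$. This changes nothing outside an event of small probability. The new field is bounded, Lipschitz in $y$, and at most $\Lambda b(h_s)$.

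Second, switch the field off on $[M,t-M]$. By backward contraction, this changes $y(0)$ by at most $\Lambda\int_M^{t-M}b(h_s)\,ds$. The part of this integral where $h_s>x$ has mean at most $C\int_x^\infty r^k|b'(r)|\,dr$, which is small for large $x$. By Lemma 9(ii), the other part vanishes with high probability for large $M$.

Third, on the two remaining windows use the random Euler scheme (see [JN]) with mesh $\delta$. This scheme samples $h$ at an independent uniform time in each step. Given $h$, each local error is a centred term of size $O(\delta)$, independent across steps, plus $O(\delta^2)$. By Gronwall's lemma, the mean total error is $O(\sqrt\delta)$, uniformly over all paths $h$.

For fixed sampling times, the output is a continuous function of finitely many of the coordinates in Lemma 10. So it converges in law, jointly with $h_0$. It follows that $(h_0,W_t(\lambda))$ converges in law, and $c(z,\lambda)$ exists for finite $\lambda$.

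By (15), $c(z,\infty)$ exists and equals $\lim_{\lambda\to\infty}c(z,\lambda)$. It is positive because $E_t^*B_t$ is bounded, as in the proof of Theorem 1(a). Since $W_t(\lambda)\le\lambda e^{h_t}$, we also have $c(z,0+)=0$. Therefore
$$E_z[e^{-\lambda Z_t}\mid Z_t>0]\to1-c(z,\lambda)/c(z,\infty),$$
and the limit is the Laplace transform of a probability on $(0,\infty)$. If $\theta=1$, then $h_0\to\infty$, so $c(z,\lambda)$ is linear in $z$. ∎

By Proposition 4, part (i) applies with $k=2$ under $(L_2)$. This completes the proof of Theorem 1.

## 7. Proof of Theorem 2

### 7.1. Estimates for centred processes

Let $K$ be centred with finite variance. Two classical bounds are $\sup_wP(K_t\in[w,w+1])\le Ct^{-1/2}$ and, by [Ko] applied to the skeleton,
$$P(I_t\ge-y)\le C(1+y)t^{-1/2}\qquad(y\ge0).\tag{16}$$
For $y,n\ge0$ they imply the following:
$$P(I_t\ge-y,\ y+K_t\in[n,n+1])\le C\,\frac{1+y}t\Big(1\wedge\frac{1+n}{\sqrt t}\Big),\tag{17}$$
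$$E[y+K_t;I_t\ge-y]\ge y,\qquad E[(y+K_t)^2;I_t\ge-y]\le y^2+C(1+y)\sqrt t,\tag{18}$$
$$\sup_wP(I_t\in[w,w+1])\le Ct^{-1/2},\tag{19}$$
$$\int_0^\infty P(I_s\ge-y,\ y+K_s\in[n,n+1])\,ds\le C(1+y\wedge n).\tag{20}$$

For (17), cut $[0,t]$ into thirds and reverse the last one. For (18), use optional stopping and (16).

For (19), either $I_t=I_{t/2}$ or $I_t=K_{t/2}+I'_{t/2}$. In the first case apply (16) at the first entrance into $(-\infty,w+2)$. In the second use the concentration bound.

For (20), take an exponential time $T$ of rate $p$. By (19) for $\pm K$, the independent variables $I_T$ and $K_T-I_T$ give unit intervals mass $O(\sqrt p)$. Sum over the $O(1+y\wedge n)$ possible unit intervals for $I_T$, divide by $p$, and let $p\to0$.

The rates for $a(t)$ in the table are classical, and we recall why they hold. In the critical case, Rosén's theorem [R] states that $\sum_nn^{-1}|P(K_n<0)-\frac12|<\infty$. With the concentration bound, this gives $\int^\infty|\gamma(l)-\frac12|\,dl/l<\infty$. Then (3) and Karamata's Tauberian theorem give the rate.

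For $\theta=1$, use $a(t)=e^{\kappa_*t}\tilde Ee^{-S_t}$. In the weakly subcritical case, use Proposition 7(iii) and the local limit theorem.

### 7.2. The subcritical criteria

Let $\hat K_s=K_{(t-s)-}-K_t$, a copy of $-K$, with infimum process $\hat I$. Then $h_t=-\hat I_t$ and $h_{t-s}=h_t+\hat K_s$ almost surely. Also
$$\frac{dP_t^*}{d\tilde P}\le\frac{e^{\kappa_*t}}{a(t)}\exp\big(\theta\hat I_t-(1-\theta)\hat K_t^+\big).\tag{21}$$

*Sufficiency.* Theorem 1 covers the weak and intermediate regimes. In the strong regime, (21) gives
$$E_t^*\Theta_t(x)\le C\int_0^\infty\tilde E[g(\hat K_s);\hat K_s\le x]\,ds\le Cx\qquad(x\ge1).$$
The last bound holds because the potential measure of a transient Lévy process is uniformly bounded on unit intervals. Apply Proposition 11(i) with $k=1$.

*Necessity.* Let $k$ be the index in the table. We claim that for $s,L\ge1$ and $t\ge2s$,
$$P_t^*\big(h_t\le x,\ h_{t-s}>Ls^{1/k}\big)\le C_x/L.$$
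In the strong regime this follows from (21) and Markov's inequality. In the other two regimes, apply the Markov property of $\hat K$ at time $s$, followed by (16) if $\theta=1$ or (17) if $\theta<1$. This bounds the probability by
$$C_x\,\tilde E\big[1+x+\hat K_s;\ \hat I_s\ge-x,\ x+\hat K_s>L\sqrt s\,\big],$$
which is at most $C_x/L$ by (18).

Since $h_t$ is tight, for each $\varepsilon$ there is $L$ with $\limsup_tP_t^*(h_{t-s}>Ls^{1/k})\le\varepsilon$ for all $s\ge1$. By Markov's inequality, for every $M$,
$$\liminf_{t\to\infty}P_t^*\Big(B_t\ge\frac12\int_1^Mb(Ls^{1/k})\,ds\Big)\ge1-2\varepsilon.$$
If $(L_k)$ fails, the integral diverges as $M\to\infty$. Proposition 11(ii) then gives $q_z=o(a)$.

### 7.3. Independence of the initial state

By Proposition 11, only the weakly subcritical regime remains. There are functions $V$ and $J$ such that, for $y$ outside a Lebesgue null set $\mathcal N$ and all $\lambda>0$,
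$$a(t)^{-1}E\big[1-\exp(-\lambda e^{y+K_t});\ I_t>-y\big]\to V(y)J(\lambda).\tag{22}$$
Indeed, by Proposition 7(ii) the limit exists when $y$ is not an atom of $X$, and it is continuous in $\lambda$. Multiplied by $e^{-y}$, it is a density of the measure $E[1-\exp(-\lambda e^{X'+\mathbf e});X+\mathbf e\in dy]$. This measure factorises by Proposition 7(iii).

Fix two initial states. By Fubini's theorem, choose $r$ such that, from both states and for every integer $M$, $\log Z_M-r\notin\mathcal N$ almost surely. Define $Z^M$ by switching off branching on $[M,t-M]$, and killing the population if its infimum on that interval is at most $e^r$.

By (17), the left side of (22) is at most $C(1+y^+)e^{\theta y}$. Also $E_z[Z_M^\theta(1+\log^+Z_M)]<\infty$, because $E_z[Z_Me^{-K_M}\mid K]=z$ and $\tilde E|K_M|<\infty$. Dominated convergence gives
$$\frac{E_z[1-e^{-\lambda Z_t^M}]}{a(t)}\to e^{-2\kappa_*M}\,E_z\big[V(\log Z_M-r)\big]\;E\big[J(e^ru_M(\lambda))\big].\tag{23}$$

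We show that this limit tends to $c(z,\lambda)$ as $M\to\infty$. First, $P_z(Z_t^M>0\mid K)\le Cg(Q_t)$. To see this, take $y>Q_t$. If $K$ visits $(-\infty,y]$ during $[M,t-M]$, Markov's inequality gives the bound $ze^{y-r}$. If it does not, the proof of Lemma 1(i) gives $z\varphi e^y$. By Lemma 9(i) and tightness, we may therefore restrict to $\{h_0\vee h_t\le x\}$.

On this event, $e^{-I_t}$ is bounded. Switching off branching has vanishing effect as $M\to\infty$, by the second step in the proof of Proposition 11(i). The killing changes the conditional expectation given $K$ by at most $\lambda\exp(r+x-\inf_{[M,t-M]}h)$. This tends to $0$ in probability by Lemma 9(ii).

So $c(z,\lambda)$ is a limit of the products (23). Hence $c(z,\lambda)c(z',\lambda')=c(z,\lambda')c(z',\lambda)$. Letting $\lambda'\to\infty$ shows that the two Yaglom limits agree.

### 7.4. The critical regime

For $y\in\mathbb R$, we now write $X_s=y+K_s$ and let $Y$ solve
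$$Y_s=X_s-A_s,\qquad A_s=\int_0^sb(Y_r)\,dr.$$
This is a strong Markov process, which may explode to $-\infty$. The function $e^{A_s-y}$ solves the equation in (1) forwards from $e^{-y}$. So $u_t>e^{-y}$ exactly when $Y$ has not exploded by time $t$. By Lemma 1 and (16),
$$P(u_t>e^{-y})\le C(1+y^+)t^{-1/2},\qquad q_z(t)\le C(1+\log^+z)t^{-1/2}.\tag{24}$$

*Sufficiency of $(L_1)$.* Let $D_s=2\int_0^sb(X_r/2)\,dr$. If $X>D$ on $[0,t]$, comparison of differential equations gives $A\le D/2$, and so $u_t>e^{-y}$.

Let $E_t$ be the event that $X\ge1$ on $[0,t]$ but $X_s\le D_s$ for some $s\le t$. The function $n_s=\inf_{[s,t]}X$ is nondecreasing, and $D$ is continuous. On $E_t$, the difference $n-D$ passes from at least 1 to at most 0. Therefore
$$\int_0^t1_{\{0\le n_s-D_s\le1\}}\,dD_s\ge1\quad\text{on }E_t.$$
Taking expectations and using (19),
$$P(E_t)\le C\int_0^tE[b(X_s/2);I_s\ge-y]\,(t-s)^{-1/2}\,ds.$$
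By (17) and $(L_1)$, the range $s\ge t/2$ contributes $o(t^{-1/2})$. By (20) and $(L_1)$,
$$\limsup_{t\to\infty}\sqrt t\,P(E_t)\le C\sum_{n\ge0}(1+y\wedge n)\,b(n/2)=o(y)\qquad(y\to\infty).$$

On the other hand, (18) and Cauchy–Schwarz give $\liminf_t\sqrt t\,P(I_t\ge-y)\ge cy$ for $y\ge1$. Also
$$0\le a_z(t)-P(I_t\ge-\log z)\le2\big(a_z(t)-a_{z/e}(t)\big).$$
With Lemma 8, these estimates give
$$\liminf_{t\to\infty}P(u_t>e^{-y})/a(t)\ge(1-o(1))H(e^y)\qquad(y\to\infty).$$

Let $c^+(z)$ and $c^-(z)$ be the upper and lower limits of $q_z/a$. Since $q_z(t)\ge(1-e^{-L})P(u_t>L/z)$, Lemmas 1(iii) and 8 show that $c^\pm(z)\sim H(z)$ as $z\to\infty$.

Choose $z_0$ so that $c^+\le(1+\varepsilon)c^-$ on $[z_0,\infty)$. The Markov property, Fatou's lemma and the domination (24) give
$$c^+(z)\le E_zc^+(Z_M)\le(1+\varepsilon)c^-(z)+c^+(z_0)\,q_z(M).$$
Let $M\to\infty$ and then $\varepsilon\to0$ to get $c^+=c^-$. This limit is positive for large $z$, and hence for all $z>0$ by concavity.

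*Necessity of $(L_1)$.* Let $y>0$ and $T=\inf\{s:Y_s\le0\}$. We first show that $EA_T<\infty$. Put
$$\Sigma=\sum_{r\le T}|\Delta K_r|\,1_{\{\Delta K_r<-\max(1,X_{r-}/2)\}}.$$
By the compensation formula and (20), $E\Sigma\le C(1+y)\int w^2\pi(dw)<\infty$. At time $T\wedge s$, the left limit of $X$ is at least $A_{T\wedge s}$. Hence
$$X_{T\wedge s}\ge\tfrac12A_{T\wedge s}-1-\Sigma.$$
Since $EX_{T\wedge s}=y$, we get $EA_T<\infty$.

Now suppose that $(L_1)$ fails. By (18), for $s,L\ge1$,
$$E[1+Y_s;T>s]\le(1+L\sqrt s)\,P(T>s,\ X_s\le L\sqrt s)+C_y/L.$$
Suppose the left side had a positive lower limit as $s\to\infty$. Then for large $L$, the probability on the right would be at least $cs^{-1/2}$ for all large $s$. This would give $EA_T\ge c\int^\infty b(L\sqrt s)s^{-1/2}ds=\infty$, a contradiction. So the lower limit is $0$.

Let $\eta(y)=\limsup_t\sqrt t\,P(u_t>e^{-y})$, a nondecreasing function. The Markov property at $T\wedge s$ and (24) give
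$$\eta(y)\le\eta(0)+C\,E[1+Y_s;T>s].$$
Hence $\eta\le\eta(0)$ everywhere. The Markov property at time $s$ and Fatou's lemma, with the domination (24), then give $\eta(y)\le\eta(0)P(u_s>e^{-y})$. Letting $s\to\infty$ shows that $\eta\equiv0$. Finally,
$$q_z(t)=\int_{\mathbb R}P(u_t>e^{-y})\,ze^{-y}\exp(-ze^{-y})\,dy=o(t^{-1/2})$$
by dominated convergence. This completes the proof of Theorem 2. ∎
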